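\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}^{\varepsilon}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}

\title{Escaping from an attractor: A pathwise analysis of\\ importance sampling near a rest point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dupuis, Spiliopoulos and Zhou constructed an importance sampling scheme for the escape of a one-dimensional diffusion from a stable rest point. They proved bounds on its second moment that hold at a fixed noise level and remain useful over long time horizons. We give a short proof of these bounds, for both linear and nonlinear dynamics. The likelihood ratio is estimated path by path, and the one random factor that remains is controlled by a time independent Lyapunov function for the uncontrolled process. The resulting inequalities are somewhat stronger than the original ones, and their error terms are explicit.
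\end{abstract}

\section{Introduction}

The subject of this paper is the variance of an importance sampling estimator for escape from a stable equilibrium. The process is the one-dimensional diffusion
\begin{equation}\label{sde}
dX(t)=b(X(t))\,dt+\sqrt{\eps}\,\sigma(X(t))\,dB(t),\qquad X(0)=0,
\end{equation}
where $B$ is a Brownian motion, $\eps>0$, and the origin attracts the noiseless dynamics throughout an interval $[A_1,A_2]$. With $\tau$ the exit time from $(A_1,A_2)$, the quantity to be estimated is $\theta\doteq\PP\{\tau\le T\}$.

Because $\theta$ is exponentially small in $1/\eps$, one simulates under a different measure and judges the scheme by the second moment $Q$ of a single sample. The subsolution method \cite{DW,DSW} produces such measures and bounds the decay rate of $Q$ as $\eps\to0$ with $T$ fixed. Corrections to the rate are studied in \cite{Sp1}. Dupuis, Spiliopoulos and Zhou \cite{DSZ} showed that the rate is a poor guide when the domain contains a rest point: for the scheme built from the Freidlin--Wentzell quasipotential \cite{FW}, $Q$ grows exponentially in $T$. Their remedy blends the quasipotential with two solutions of a linear-quadratic regulator problem. Their main results, Theorem~4.7 for linear dynamics and Theorem~5.7 for nonlinear dynamics, are bounds on $Q$ that a long horizon can spoil only through an exponentially negligible term.

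The proof in \cite{DSZ} represents $-\eps\log Q$ as the value of a stochastic control problem, by way of \cite{BD}, and applies a verification argument to a multiple of the blended function. The required differential inequality is checked in three regions. The hardest of these contains the moving interface between the regulator solutions and the quasipotential, and it is split into two further cases. All three regions must be treated again in the nonlinear problem. The same representation and verification argument underlie the infinite-dimensional work \cite{SS,GSS}, and \cite{SS} also proposes a different scheme that is easier to analyze. See \cite{Sp2} for a survey. We know of no other proof of the two theorems.

Here we work under the original measure, where $Q$ is the \emph{first} moment of the likelihood ratio. It\^o's formula bounds this ratio by a deterministic constant times $\exp\int_0^\tau V(X(t))\,dt$, with $V$ bounded, independent of time, and exponentially small near the origin. The expectation of this functional is estimated with the Lyapunov function $1+f$, where $f$ is an exponential of the quasipotential. The point is that the change from $1$ to $f$ can be placed well inside the set where the regulator solutions dominate. The interface then never has to be located or examined. No control representation is needed, and the nonlinear problem requires only one additional estimate.

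The tools are standard. The scheme, the inequality for its exponential mollification, and the device of reducing an exponent by a factor $1-\eta$ come from \cite{DSZ}, and the mollification itself comes from \cite{DW}. Our identity for the likelihood ratio is the familiar computation showing that an exact $h$-transform has zero variance; see, for example, \cite[Appendix~A]{ZSM}. Bounding an exponential functional by a positive supersolution is classical \cite{Kh}, and Lyapunov inequalities for second moments in importance sampling are developed in \cite{BG,BGL}. What is new is the way these are combined. We use It\^o's formula and Girsanov's theorem, and prove everything else.

Section~\ref{S:prelim} fixes the setting and describes the scheme. Section~\ref{S:analysis} proves a general bound on the second moment. The two theorems of \cite{DSZ} are deduced from it in Sections~\ref{S:linear} and~\ref{S:nonlinear}. The Appendix contains three routine differentiations.

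\section{Related importance sampling results and the scheme}\label{S:prelim}

In this section we record a formula for the likelihood ratio (Section~\ref{SS:lr}) and define the change of measure of \cite{DSZ} (Section~\ref{SS:scheme}). The following is assumed throughout.

\begin{condition}\label{C:main}
$A_1<0<A_2$, and $b,\sigma$ are continuously differentiable. On $D\doteq[A_1,A_2]$ we have $\sigma^2>0$ and $xb(x)<0$ for $x\ne0$. Also $b(0)=0$ and $c\doteq-b'(0)>0$.
\end{condition}

Primes denote derivatives in $x$. Put $\bar\sigma\doteq\sigma(0)$ and $\gamma\doteq c/\bar\sigma^2$. The quasipotential $S\ge0$ and the quantities derived from it are
\[
S(x)\doteq-2\int_0^x\frac{b(y)}{\sigma^2(y)}\,dy,\qquad 2L\doteq S(A_1)\wedge S(A_2),\qquad
k\doteq\tfrac12\sigma^2S'',\qquad c^*\doteq\max_D|k|.
\]
The definition of $L$ in \cite[Section~5]{DSZ} is misprinted. The minimum is what the boundary inequality $2L-S(A_i)\le0$, used there and here, requires. The simulation itself does not depend on $L$.

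\subsection{Preliminaries on the likelihood ratio}\label{SS:lr}

Let $u$ be a bounded adapted control, switched off at the exit time, and set
\[
\log Z(t)\doteq-\frac1{\sqrt\eps}\int_0^tu\,dB+\frac1{2\eps}\int_0^tu^2\,ds,\qquad Z\doteq Z(\tau\wedge T).
\]
By Girsanov's theorem, $d\bar\PP\doteq Z^{-1}d\PP$ is a probability measure under which $X$ has drift $b+\sigma u$. The estimator $Z1_{\{\tau\le T\}}$ is unbiased for $\theta$ under $\bar\PP$, and its second moment is
\begin{equation}\label{Q}
Q\doteq\bar\E\bigl[Z^21_{\{\tau\le T\}}\bigr]=\E\bigl[Z1_{\{\tau\le T\}}\bigr].
\end{equation}
For $W\in C^{1,2}$ define
\[
\G[W]\doteq\partial_tW+bW'-\tfrac12\sigma^2(W')^2+\tfrac\eps2\sigma^2W''.
\]
On any interval where $u(t)=-\sigma W'(t,X(t))$, we have $\eps\,d\log Z=\sqrt\eps\,\sigma W'\,dB+\frac12\sigma^2(W')^2dt$. Eliminating the stochastic differential with It\^o's formula gives
\begin{equation}\label{ito}
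\eps\,d\log Z(t)=dW(t,X(t))-\G[W](t,X(t))\,dt.
\end{equation}

\subsection{Simulation scheme}\label{SS:scheme}

The scheme has positive parameters $\hat x,M,t^*,\delta$. As in \cite{DSZ}, they are always subject to
\begin{equation}\label{par}
m\doteq\frac{2c}{M\bar\sigma^2}\le\frac12,\qquad t^*\ge\frac2c\log\frac1m.
\end{equation}
The length and the level of the quasipotential that describe the neighborhood of the rest point are
\[
z\doteq\hat x\sqrt{m/8},\qquad \omega\doteq\gamma z^2.
\]
For $0\le t\le T-t^*$ let $q\doteq e^{c(t-T)}$ and $N\doteq1+m-q^2$. Since $q\le e^{-ct^*}\le m^2$ and $m^3\le1/8$,
\begin{equation}\label{facts}
\gamma\hat x^2=\frac{8\omega}m,\qquad e^{-ct^*}\hat x\le z\le\frac{\hat x}4,\qquad 1+\frac{7m}8\le N\le1+m\le\frac32.
\end{equation}
The three building blocks, written $\bar F_1$ and $F^M_{2,\pm}$ in \cite{DSZ}, are
\[
F_1(x)\doteq2L-S(x),\qquad F_\pm(t,x)\doteq2L-\gamma\hat x^2+\frac{\gamma(\hat x\mp qx)^2}{N}.
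\]
With $i$ ranging over $\{1,+,-\}$, their mollified minimum and its weights are
\[
U^\delta\doteq-\delta\log\sum_ie^{-F_i/\delta},\qquad \rho_i\doteq e^{(U^\delta-F_i)/\delta}.
\]
Thus $\sum_i\rho_i=1$, $U^\delta\le F_i$, and $\rho_i\le e^{(F_j-F_i)/\delta}$ for all $i,j$. The control is
\[
u(t)\doteq\begin{cases}-\sigma\,(U^\delta)'(t,X(t)),&t\le T-t^*,\\ -\sigma F_1'(X(t)),&t>T-t^*.\end{cases}
\]
From now on $Z$ and $Q$ refer to this control. The next lemma is verified in the Appendix.

\begin{lemma}\label{L:calc}
On $D$ we have
\begin{enumerate}
\item[\rm(i)] $\G[F_1]=-\eps k$;
\item[\rm(ii)] $\G[F_\pm]\ge(b+cx)F_\pm'-\frac12(\sigma^2-\bar\sigma^2)(F_\pm')^2$;
\item[\rm(iii)] $\G[U^\delta]\ge\sum_i\rho_i\,\G[F_i]$ whenever $\delta\ge\eps$.
\end{enumerate}
\end{lemma}

\section{Analysis of the scheme under the original measure}\label{S:analysis}

In this section we bound the right-hand side of (\ref{Q}). The analysis involves one more parameter $\eta$, and we assume
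\begin{equation}\label{hyp}
\eps\le\delta\le2\eps,\qquad \frac{8\eps}{\omega}\le\eta\le\frac14.
\end{equation}
In particular $\eps\le\omega/32$. We also use the following condition. It will be checked for every $z$ in the linear problem and for small $z$ in general.

\begin{condition}\label{C:z}
For $x\in D$: {\rm(i)} if $S(x)\le2\omega$, then $|x|\le2z$; {\rm(ii)} if $S(x)\ge\omega/2$, then $\omega|k(x)|\le4b^2(x)/\sigma^2(x)$.
\end{condition}

Define the time independent functions
\[
f(x)\doteq e^{(1-\eta)(S(x)-2\omega)/\eps},\qquad V(x)\doteq|k(x)|\,\bigl(1\wedge f(x)\bigr).
\]
The first lemma says that $F_1$ carries little weight near the rest point.

\begin{lemma}\label{L:weight}
Let $t\le T-t^*$. Then $F_+\wedge F_-\le2L-4\omega$ for $|x|\le2z$. Under {\rm(\ref{hyp})} and Condition~\ref{C:z}, $\rho_1\le1\wedge f$ on $D$.
\end{lemma}

\begin{proof}
If $|x|\le2z$, then $0\le\hat x-q|x|\le\hat x$, and (\ref{facts}) gives
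\[
2L-F_+\wedge F_-\ge\gamma\hat x^2\,\frac{N-1}N\ge\frac{8\omega}m\cdot\frac{7m}8\cdot\frac23\ge4\omega.
\]
Where $S\ge2\omega$ we have $\rho_1\le1\le f$. Where $0\le S<2\omega$ we have $|x|\le2z$, and so
\[
\rho_1\le e^{(F_+\wedge F_--F_1)/\delta}\le e^{(S-4\omega)/2\eps}\le e^{(S-2\omega)/\eps}\le f.\qedhere
\]
\end{proof}

The second lemma is the pathwise bound. For $T\ge t^*$, the total error due to linearizing the dynamics is the deterministic number
\[
\R\doteq\int_0^{T-t^*}\max_{x\in D}\Bigl[-\rho_+\G[F_+]-\rho_-\G[F_-]\Bigr]^+(t,x)\,dt.
\]

\begin{lemma}\label{L:path}
Assume {\rm(\ref{hyp})}, Condition~\ref{C:z} and $T\ge t^*$. Almost surely on $\{\tau\le T\}$,
\[
\eps\log Z\le-U^\delta(0,0)+\R+\eps c^*t^*+\eps\int_0^\tau V(X(t))\,dt.
\]
\end{lemma}

\begin{proof}
Let $s\doteq\tau\wedge(T-t^*)$. Apply (\ref{ito}) with $U^\delta$ on $[0,s]$ and with $F_1$ on $[s,\tau]$:
\[
\eps\log Z=-U^\delta(0,0)+\bigl[U^\delta(s,X(s))-F_1(X(s))\bigr]+F_1(X(\tau))-\int_0^s\G[U^\delta]\,dt+\eps\int_s^\tau k\,dt.
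\]
The bracket and $F_1(X(\tau))$ are nonpositive. The last term is at most $\eps c^*t^*$, since $\tau-s\le t^*$. Finally, Lemmas~\ref{L:calc} and~\ref{L:weight} give $-\G[U^\delta]\le\eps V-\rho_+\G[F_+]-\rho_-\G[F_-]$.
\end{proof}

The third lemma concerns only the uncontrolled process (\ref{sde}).

\begin{lemma}\label{L:lyap}
Assume {\rm(\ref{hyp})} and Condition~\ref{C:z}, and let $\lambda\doteq3c^*e^{-\omega/\eps}$. Then
\[
\E\Bigl[1_{\{\tau\le T\}}\exp\int_0^\tau V(X(t))\,dt\Bigr]\le2\exp\Bigl\{\lambda T-\frac{(1-\eta)(2L-2\omega)}\eps\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Ag\doteq bg'+\frac\eps2\sigma^2g''$. From $S'=-2b/\sigma^2$ we get
\[
\mathcal Af=\Bigl[(1-\eta)k-\frac{2\eta(1-\eta)}\eps\,\frac{b^2}{\sigma^2}\Bigr]f.
\]
By (\ref{hyp}), $2\eta(1-\eta)/\eps\ge12/\omega$. Since also $V(1+f)\le2|k|f$,
\[
(\mathcal A+V)(1+f)\le3\Bigl[|k|-\frac{4b^2}{\omega\sigma^2}\Bigr]f.
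\]
Where $S\ge\omega/2$, the right-hand side is nonpositive by Condition~\ref{C:z}. Elsewhere $f\le e^{-9\omega/8\eps}$, so it is at most $\lambda$. Hence $(\mathcal A+V-\lambda)(1+f)\le0$ on $D$. By It\^o's formula,
\[
\bigl(1+f(X(t))\bigr)\exp\int_0^t\bigl(V(X(s))-\lambda\bigr)\,ds,
\]
stopped at $\tau\wedge T$, is a bounded positive supermartingale. Its initial value is at most $2$. On $\{\tau\le T\}$ we have $S(X(\tau))\ge2L$, so its final value is at least
\[
\exp\Bigl\{\frac{(1-\eta)(2L-2\omega)}\eps-\lambda T+\int_0^\tau V(X(t))\,dt\Bigr\}.
\]
Taking expectations proves the lemma.
\end{proof}

\begin{theorem}\label{T:main}
If $T<t^*$, then
\begin{equation}\label{short}
-\eps\log Q\ge2(2L-c^*T\eps).
\end{equation}
If $T\ge t^*$, and {\rm(\ref{hyp})} and Condition~\ref{C:z} hold, then
\begin{equation}\label{main1}
-\eps\log Q\ge U^\delta(0,0)+(1-\eta)(2L-2\omega)-\R-\eps\log2-\eps c^*\bigl(t^*+3Te^{-\omega/\eps}\bigr).
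\end{equation}
If in addition $\R\le\omega/5$, then
\begin{equation}\label{main2}
-\eps\log Q\ge2(1-\eta)U^\delta(0,0)+2\eta L+\frac\omega4-\eps c^*\bigl(t^*+3Te^{-\omega/\eps}\bigr).
\end{equation}
\end{theorem}

\begin{remark}\label{R:T}
A term is called \emph{exponentially negligible} in \cite{DSZ} if its absolute value is at most $\eps Ce^{-d/\eps}$ for some $C<\infty$ and $d>0$. The term $3\eps c^*Te^{-\omega/\eps}$ is of this kind. A factor $T$ is implicit in \cite{DSZ} as well, where negligible terms are integrated over time. Some dependence on $T$ is unavoidable, because $Q\ge\theta^2\to1$ as $T\to\infty$ with $\eps$ fixed.
\end{remark}

\begin{remark}\label{R:U}
For $T\ge t^*$, Lemma~\ref{L:weight} shows that $F_+(0,0)=F_-(0,0)<F_1(0)$. Therefore
\begin{equation}\label{Ulow}
U^\delta(0,0)\ge2L-\gamma\hat x^2+\frac{\gamma\hat x^2}{1+m-e^{-2cT}}-\delta\log3\ge2L-8\omega-\delta\log3.
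\end{equation}
Take $\eta=8\eps/\omega$, and let the parameters vary with $\eps$ so that $\omega$, $\eps/\omega$ and $\eps t^*$ tend to zero. Then (\ref{short}) and (\ref{main2}) give $-\eps\log Q\ge4L-o(1)$, uniformly over $T\le e^{\omega/\eps}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $T<t^*$, then (\ref{ito}) with $W=F_1$ gives
\[
\eps\log Z=F_1(X(\tau))-2L+\eps\int_0^\tau k\,dt\le-2L+\eps c^*T
\]
on $\{\tau\le T\}$. The first expression for $Q$ in (\ref{Q}) yields (\ref{short}).

If $T\ge t^*$, insert Lemma~\ref{L:path} into the second expression for $Q$ and apply Lemma~\ref{L:lyap}. This is (\ref{main1}).

For (\ref{main2}), Lemma~\ref{L:weight} gives $U^\delta(0,0)\le2L-4\omega$. Hence
\[
(1-\eta)(2L-2\omega)-(1-2\eta)U^\delta(0,0)\ge2\eta L+(2-6\eta)\omega\ge2\eta L+\frac\omega2.
\]
Combine this with (\ref{main1}) and $\R+\eps\log2\le\omega/5+\omega/32\le\omega/4$.
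\end{proof}

\section{The linear problem}\label{S:linear}

In this section $b(x)=-cx$, $\sigma\equiv\bar\sigma$ and $A_2=-A_1=A$, so that $2L=\gamma A^2$ and $c^*=c$.

\begin{theorem}\label{T:linear}
Assume {\rm(\ref{hyp})}. If $T<t^*$, then $-\eps\log Q\ge2(2L-cT\eps)$. If $T\ge t^*$, then
\begin{equation}\label{lin}
-\eps\log Q\ge2(1-\eta)U^\delta(0,0)-3\eps cTe^{-\omega/\eps}-\eps e^{ct^*}e^{-\omega/4\eps}\,1_{\{ct^*>8A^2/z^2\}}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~4.7 of \cite{DSZ} assumes (\ref{par}), $\delta=2\eps$, $z^2c\eta\ge8\eps\bar\sigma^2$ and $\eps/(\eps+100\omega)<\eta<1/4$. These imply (\ref{hyp}). For $T<t^*$ its conclusion is the one above. For $T\ge t^*$ it states that, up to an exponentially negligible term,
\[
-\eps\log Q\ge2(1-\eta)U^\delta(0,0)+2\eps\Bigl(\log\Bigl[\frac{z-\sqrt{4\eps\bar\sigma^2/c\eta}}{\hat x}\Bigr]\wedge0\Bigr).
\]
The logarithmic term is nonpositive, and the last two terms of (\ref{lin}) are exponentially negligible. Thus Theorem~\ref{T:linear} contains that result.

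The final term of (\ref{lin}) is needed only because (\ref{par}) puts no upper bound on $t^*$. It vanishes for the value $t^*=(2/c)\log(1/m)$ recommended in \cite{DSZ} whenever $\hat x\le A$, since then $ct^*\le64/m\le8A^2/z^2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:linear}]
Here $S=\gamma x^2$, $k=c$ and $b^2/\sigma^2=cS$, so Condition~\ref{C:z} holds for every $z$. Lemma~\ref{L:calc}(ii) gives $\G[F_\pm]\ge0$, so $\R=0$. Thus (\ref{short}) and (\ref{main2}) apply, and it remains to absorb the term $\eps ct^*$ in (\ref{main2}). If $ct^*\le8A^2/z^2$, then $\eps ct^*\le\eta\gamma A^2=2\eta L$ by (\ref{hyp}). Otherwise, the inequality $y\le e^y$ gives $\eps ct^*-\omega/4\le\eps e^{ct^*-\omega/4\eps}$.
\end{proof}

\section{The nonlinear one-dimensional problem}\label{S:nonlinear}

We now return to general coefficients satisfying Condition~\ref{C:main}. The only thing left to check is that the hypotheses of Theorem~\ref{T:main} hold when $z$ is small.

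\begin{lemma}\label{L:small}
There is $z_0>0$, depending only on $b$, $\sigma$ and $D$, with the following property. If $z\le z_0$, $T\ge t^*$ and {\rm(\ref{hyp})} holds, then Condition~\ref{C:z} is satisfied and $\R\le\omega/5$.
\end{lemma}

\begin{proof}
As $x\to0$ we have $S\sim\gamma x^2$, $b^2/\sigma^2\sim c\gamma x^2$ and $k\to c$. So on some fixed neighborhood of $0$ we have $S\ge\gamma x^2/2$ and $|k|S\le2b^2/\sigma^2$. These inequalities give both parts of Condition~\ref{C:z} on that neighborhood. On the rest of $D$, both $S$ and $b^2/\sigma^2$ are bounded away from zero, so the condition holds once $\omega=\gamma z^2$ is small. The same facts show that $S\ge\kappa\gamma x^2$ on $D$ for some $\kappa>0$.

To bound $\R$, write $\xi\doteq|x|/z$ and $\vartheta\doteq e^{c(t-T+t^*)}\le1$. Then $q\le\vartheta$, and $q\hat x\le\vartheta z$ by (\ref{facts}). Let
\[
\varpi(x)\doteq\frac{|b(x)+cx|}{|x|}+\gamma|\sigma^2(x)-\bar\sigma^2|,\qquad\varpi(0)\doteq0,
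\]
which is continuous on $D$. Since $|F_\pm'|=2\gamma q|\hat x\mp qx|/N\le2\gamma\vartheta(z+|x|)$, Lemma~\ref{L:calc}(ii) gives
\[
-\G[F_\pm]\le2\omega\vartheta\,(1+\xi)^2\varpi(x).
\]
For the weights, use $(\hat x\mp qx)^2/N\ge(\hat x^2-2q\hat x|x|)/(1+m)$ and (\ref{facts}) to get
\[
F_\pm-F_1\ge S-m\gamma\hat x^2-2\gamma z|x|\ge\omega(\kappa\xi^2-8-2\xi).
\]
Because $\rho_\pm\le1$ and $\delta\le\omega$, it follows that
\[
\rho_\pm\le\rho_\pm^{\delta/\omega}\le e^{(F_1-F_\pm)/\omega}\le e^{8+2\xi-\kappa\xi^2}.
\]
Multiplying the two bounds and using $\int_0^{T-t^*}\vartheta\,dt\le1/c$, we obtain
\[
\R\le\frac{4\omega}c\,\max_{x\in D}\varpi(x)\,g(|x|/z),\qquad g(\xi)\doteq(1+\xi)^2e^{8+2\xi-\kappa\xi^2}.
\]
The function $g$ is bounded and vanishes at infinity, while $\varpi$ is bounded and tends to zero at the origin. Considering $|x|\le\sqrt z$ and $|x|>\sqrt z$ separately, we see that the maximum tends to zero with $z$. It depends on the parameters only through $z$, so it is at most $c/20$ for $z\le z_0$ when $z_0$ is small enough.
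\end{proof}

\begin{theorem}\label{T:nonlinear}
Assume {\rm(\ref{hyp})} and $z\le z_0$. If $T<t^*$, then $-\eps\log Q\ge2(2L-c^*T\eps)$. If $T\ge t^*$, then $U^\delta(0,0)$ satisfies {\rm(\ref{Ulow})} and
\begin{equation}\label{nonlin}
-\eps\log Q\ge2(1-\eta)U^\delta(0,0)-\eps c^*t^*-3\eps c^*Te^{-\omega/\eps}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:small}, Theorem~\ref{T:main} applies. Drop the positive terms $2\eta L$ and $\omega/4$ from (\ref{main2}), and recall Remark~\ref{R:U}.
\end{proof}

\begin{remark}
Theorem~5.7 of \cite{DSZ} assumes (\ref{par}), $\delta=2\eps$, $\eta<1/4$, $z^2c\eta\ge8\eps\bar\sigma^2$ and that $z$ is sufficiently small. It also requires $M\ge5c/\bar\sigma^2$ and a further lower bound on $\eta$, neither of which is needed here. Its conclusion for $T<t^*$ is the one above, and its lower bound for $U^\delta(0,0)$ is the first inequality in (\ref{Ulow}). For $T\ge t^*$ it states that, up to an exponentially negligible term,
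\[
-\eps\log Q\ge2(1-\eta)U^\delta(0,0)-2\eps c^*t^*+\Bigl(\max_D\sigma^2\Bigr)\int_J\Phi(t)\,dt-2(1-\eta)C_0\int_0^{T-t^*}r(t)\,dt.
\]
Here $C_0\ge0$ is a constant, $r\ge0$ and $\Phi$ are explicit functions, and $J$ is the subset of $[0,T-t^*]$ on which $\Phi<0$. Both integral contributions are therefore nonpositive. Inequality (\ref{nonlin}) implies this bound, and shows that the two integrals can be deleted and the cost of the final time interval halved.
\end{remark}

\section*{Appendix}

This appendix contains the computations postponed in Section~\ref{SS:scheme}.

\begin{proof}[Proof of Lemma~\ref{L:calc}]
(i) Since $F_1'=2b/\sigma^2$, the terms $bF_1'$ and $-\frac12\sigma^2(F_1')^2$ cancel. What is left is $\frac\eps2\sigma^2F_1''=-\eps k$.

(ii) Put $p\doteq qx\mp\hat x$. Then $F_\pm'=2\gamma qp/N$ and $F_\pm''=2\gamma q^2/N>0$. Using $\partial_tq=cq$ and $\gamma\bar\sigma^2=c$,
\[
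\partial_tF_\pm=\frac{2c\gamma qxp}N+\frac{2c\gamma q^2p^2}{N^2}=cxF_\pm'+\tfrac12\bar\sigma^2(F_\pm')^2.
\]
Substitute this into $\G[F_\pm]$ and drop the positive term $\frac\eps2\sigma^2F_\pm''$.

(iii) We have $\partial_tU^\delta=\sum_i\rho_i\partial_tF_i$, $(U^\delta)'=\sum_i\rho_iF_i'$ and $(U^\delta)''=\sum_i\rho_iF_i''-v/\delta$, where
\[
v\doteq\sum_i\rho_i(F_i')^2-\Bigl(\sum_i\rho_iF_i'\Bigr)^2\ge0.
\]
Consequently $\G[U^\delta]=\sum_i\rho_i\G[F_i]+\frac12\sigma^2(1-\eps/\delta)v$, and the last term is nonnegative when $\delta\ge\eps$.
\end{proof}

\end{document}
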